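\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\makeatletter
\let\c@equation\c@theorem
\makeatother
\numberwithin{equation}{section}
\usepackage[hidelinks]{hyperref}

\newcommand{\lra}{\longrightarrow}
\newcommand{\lla}{\longleftarrow}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Th}{\mathbf{Th}}
\newcommand{\Cat}{\mathcal{C}\mathrm{at}}
\newcommand{\CSS}{\mathbf{CSS}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\sSet}{\mathbf{sSet}}
\newcommand{\Fam}{\mathbf{Fam}}
\newcommand{\st}{\mathbf{st}}
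\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\gap}{gap}

\title{Do weak $n$-categories need coherence cells?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study higher categories in which composition is associative up to an automorphism of each hom, rather than up to a higher cell. We show that every weak $n$-category, and every $(\infty,n)$-category, is equivalent to an iterated enriched category with no coherence cells at all. Besides composition and identities it has three unary operators on each hom, and these satisfy a list of twenty-five equations that does not depend on $n$. The only other axiom is that composition with an identity be an equivalence. We show moreover that no equation of the same kind can be added to the list. An appendix identifies the operad presented by these equations with an operad of embeddings of the Cantor set, whose group of units is Thompson's group $F$.
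\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{intro}

Every bicategory is biequivalent to a $2$-category. Every tricategory is triequivalent to a $\mathbf{Gray}$-category, though not in general to a $3$-category \cite{GPS}. The problem of \emph{semistrictification} asks how this sequence continues: one wants a notion of $n$-category that is nearly as simple as the strict one, and yet includes every weak $n$-category up to equivalence. Strict $n$-categories owe their simplicity to the fact that they arise by repeating one finitely axiomatised construction, namely enrichment over a cartesian monoidal category.

One approach to the problem gives up the cartesian product. The strictification functor for bicategories does not preserve products, and Campbell \cite{Cam} showed that it becomes strictly compatible with composition once products are replaced by Verity's multicategory and the Gray tensor product. One dimension higher, this approach leads to the semistrict $4$-categories of Crans \cite{Cra} and of Bourke and Lobbia \cite{BL}. Each new dimension brings new coherence cells and new axioms.

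A second approach, proposed by Simpson \cite{Sim}, retains strict interchange and weakens the units. Joyal and Kock \cite{JK} carried this out for simply connected $3$-types. In all dimensions there are the theorems of Henry \cite{Hen} for $\infty$-groupoids and of Chanavat and Hadzihasanovic \cite{CH} for $(\infty,n)$-categories, in which the strict operations are indexed by regular or round pasting diagrams instead of globular ones. There is also Paoli's model \cite{Pao} by weakly globular $n$-fold categories. Closest in form to strict $n$-categories are Trimble's $n$-categories (see \cite{Lei,Che}), which are defined by iterated cartesian enrichment weakened by a contractible topological operad. Their coherence cells are supplied by the paths and higher homotopies of that operad.

In this paper we show that coherence cells can be dispensed with altogether. Let $\mathcal V$ be a category with finite products. A \emph{Thompson $\mathcal V$-category} $X$ consists of:
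\begin{enumerate}[(i)]
\item a set of objects, and hom-objects $X(a,b) \in \mathcal V$,
\item composition morphisms $X(a,b) \times X(b,c) \lra X(a,c)$, written $(x,y) \mapsto x \cdot y$, and identities $e \colon 1 \lra X(a,a)$,
\item two automorphisms $\alpha,\beta$ and an endomorphism $\kappa$ of each hom-object,
\end{enumerate}
subject to the following twenty-five equations, in which $f$ ranges over $\alpha,\beta,\kappa$.
\begin{gather}
\alpha((x \cdot y) \cdot z) = x \cdot (y \cdot z) \tag{E1}\\
\kappa(x \cdot y) = (x \cdot e) \cdot y \tag{E2}\\
e \cdot e = e \qquad f(e) = e \tag{E3}\\
f(x) \cdot y = (Lf)(x \cdot y) \qquad x \cdot f(y) = (Rf)(x \cdot y) \tag{E4}\\
[\alpha^{-1}\beta,\ \alpha\beta\alpha^{-1}] = 1 \qquad [\alpha^{-1}\beta,\ \alpha^2\beta\alpha^{-2}] = 1 \tag{E5}\\
\kappa(Lf) = (LLf)\kappa \qquad \kappa(Rf) = (Rf)\kappa \qquad (LRf)\kappa = \kappa \tag{E6}\\
(L\kappa)\kappa = \kappa\kappa \qquad (L\alpha)\kappa\kappa = \kappa \tag{E7}
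\end{gather}
Here $L$ and $R$ are abbreviations. They are the substitutions, on words in $\alpha^{\pm1},\beta^{\pm1},\kappa$, given by
\begin{equation} \label{table}
\begin{aligned}
L\alpha &= \alpha^{-1}\beta^{-1}\alpha^2, &\quad L\beta &= \alpha^{-1}\beta^{-1}\alpha\beta^{-1}\alpha^{-1}\beta^2\alpha, &\quad L\kappa &= \alpha^{-1}\kappa\alpha,\\
R\alpha &= \beta, & R\beta &= \alpha\beta\alpha^{-1}, & R\kappa &= \beta^{-1}\alpha^2\kappa\alpha^{-1}.
\end{aligned}
\end{equation}
The example to keep in mind is that of paths $[0,1] \lra Z$ in a space, under their usual concatenation. There $\alpha$ and $\beta$ are changes of parameter, and $\kappa$ inserts a pause in the middle of a path. The equations (E5) are the defining relations of Thompson's group $F$.

A \emph{Thompson $0$-category} is a set. A \emph{Thompson $(n+1)$-category} is a Thompson category enriched over Thompson $n$-categories and strict functors, in which the endofunctors $x \mapsto e \cdot x$ and $x \mapsto x \cdot e$ of each hom are equivalences. Equivalence has its usual recursive meaning (Definition \ref{defth}). Starting from simplicial sets instead of sets, we obtain the category $\Th_n$ of \emph{Thompson $(\infty,n)$-categories}. In these structures all interchange laws hold strictly, and the identities are the only operations that raise dimension.

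We measure them against the standard $\infty$-category $\Cat_n$ of $(\infty,n)$-categories \cite{BSP}, as presented by the ordinary category $\CSS_n$ of complete $n$-fold Segal spaces. By a \emph{weak $n$-category} we mean an $(\infty,n)$-category whose $n$-fold iterated hom spaces are homotopically discrete. Each Thompson $(\infty,n)$-category $X$ has an underlying $(\infty,n)$-category $NX$, with the same objects up to equivalence and with $(NX)(a,b) \simeq N(X(a,b))$ (Proposition \ref{nerve}). Our main theorem (Theorem \ref{main}, Corollary \ref{discrete}, and Corollary \ref{nomore}) is the following.

\begin{theorem*}
For each $n \geq 0$ there is a functor $\st \colon \CSS_n \lra \Th_n$ that preserves finite products, together with a natural equivalence $N(\st\,Y) \simeq Y$. In particular:
\begin{enumerate}[font=\normalfont, label=(\roman*)]
\item every $(\infty,n)$-category is equivalent to a Thompson $(\infty,n)$-category, and
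\item every weak $n$-category is equivalent to a Thompson $n$-category.
\end{enumerate}
If any operadic equation that does not follow from {\normalfont(E1)--(E7)} is added to the definition, then {\normalfont(i)} fails for all $n \geq 2$ and {\normalfont(ii)} fails for all $n \geq 5$.
\end{theorem*}

An equation is \emph{operadic} if the same variables occur on both sides, once each and in the same order. The theorem may be read as a form of Simpson's conjecture, on globular sets and in all dimensions, in which associativity is twisted by an automorphism. Our units are cancellable idempotents, as in \cite{Sim,JK}. As an application (Corollary \ref{enriched}), every $(\infty,n+1)$-category is equivalent to a category enriched, in the ordinary sense, over the cartesian monoidal category $\Th_n$. The theorem strictifies objects, functors, and diagrams. We do not prove that $N$ induces an equivalence of homotopy theories (see Remark \ref{retract}).

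Let us indicate why a finite list of equations can do the work of the coherence cells, and why it escapes the Eckmann--Hilton argument. The unary operations of the theory form a monoid $M$. By (E4), each $f \in M$ satisfies
\[
f(x) \cdot e = (Lf)(x \cdot e) \qquad \text{and} \qquad e \cdot x = (Lf)(e \cdot x).
\]
These equations say that the identity endofunctor of $M$ is joined to the constant one by a zigzag of natural transformations. So the classifying space of $M$ is contractible, and an action of $M$ by equivalences is coherently trivial in an essentially unique way. In particular $\alpha$ is canonically equivalent to the identity, and this turns (E1) into an associator. All the higher coherences arise in the same manner (Theorem \ref{loc}). On the other hand, the action of $M$ need not be \emph{strictly} trivial. The Eckmann--Hilton argument slides one cell around another, and $M$ keeps a record of each step. Any further equation erases enough of this record for the argument to go through (Theorem \ref{optimal}).

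The relationship between $F$ and the associative law is well known; see \cite{Bri,Deh,FL}. The idea of storing coherence in a discrete monoid with contractible classifying space comes from stable homotopy theory, where the monoid of self-injections of $\mathbb N$ serves this purpose for $E_\infty$-structures \cite{Sch,SS}. The construction of $\st$ combines hammocks, in the spirit of \cite{DK,DS}, with a colimit over the finite subsets of an interval, as in Drinfeld's account of geometric realisation \cite{Dri}. Since that colimit is filtered, the construction preserves products, and so it can be iterated.

\section{Enrichment over the Thompson operad} \label{operadsect}

In this section we construct the underlying $(\infty,n)$-category of a Thompson $(\infty,n)$-category. We first describe the operations of the theory concretely, as an operad $\T$. We then show (Theorem \ref{loc}) that inverting the unary operations of $\T$ yields exactly the theory of homotopy coherent composition. All operads are non-symmetric operads of sets.

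Let $C = \{0,1\}^{\mathbb N}$ be the Cantor set with its lexicographic order. For a finite word $u$, let $uC$ denote the cylinder of sequences that begin with $u$. An \emph{embedding} is an order-preserving injection $f \colon C \lra C$ for which there are a finite partition of $C$ into cylinders $u_iC$ and finite words $v_i$ such that $f(u_iw) = v_iw$ for all $w \in C$. The embeddings form a monoid $M$, whose group of units is Thompson's group $F$ \cite{CFP}. Define monoid homomorphisms $L,R \colon M \lra M$ by
\[
(Lf)(0w) = 0f(w), \quad (Lf)(1w) = 1w, \qquad (Rf)(0w) = 0w, \quad (Rf)(1w) = 1f(w).
\]

\begin{definition}
The \emph{Thompson operad} $\T$ has as its $r$-ary operations the $r$-tuples $(f_1,\ldots,f_r)$ of embeddings such that $f_1(C) < \cdots < f_r(C)$. The result of substituting operations $(g_{ij})_j$ into $(f_i)_i$ is $(f_ig_{ij})_{i,j}$.
\end{definition}

Thus $\T(1) = M$, and $\T(0)$ has a single element $e$. Let $\rho(w) = 0w$ and $\lambda(w) = 1w$, and write $x \cdot y$ for the binary operation $(\rho,\lambda)$. Then $\rho$ is the operation $x \cdot e$ and $\lambda$ is the operation $e \cdot x$. Define
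\begin{equation} \label{gens}
\alpha(00w) = 0w, \quad \alpha(01w) = 10w, \quad \alpha(1w) = 11w, \qquad \beta = R\alpha, \qquad \kappa = L\rho.
\end{equation}
We prove in Theorem \ref{pres} that these operations generate $\T$, and that (E1)--(E7) is a complete set of relations. A Thompson $\mathcal V$-category is therefore the same thing as a set of objects and hom-objects $X(a,b)$, together with morphisms
\[
p \colon X(a_0,a_1) \times \cdots \times X(a_{r-1},a_r) \lra X(a_0,a_r) \qquad (r \geq 0,\ p \in \T(r))
\]
compatible with the identity and substitution of $\T$. We use this description until the appendix. A morphism of Thompson $\mathcal V$-categories is a morphism of $\mathcal V$-graphs that commutes strictly with all operations. The resulting category $\T\text{-}\mathbf{Cat}(\mathcal V)$ has finite products. A functor $G \colon \mathcal V \lra \mathcal W$ that preserves finite products induces a change of base functor $G_\ast$, which again preserves finite products.

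Let $\mu_r \in \T(r)$ denote the operation $x_1 \cdot (x_2 \cdot (\cdots x_r))$, for $r \geq 1$. We regard $M$ as a category with one object.

\begin{lemma} \label{swindle}
\leavevmode
\begin{enumerate}[font=\normalfont, label=(\roman*)]
\item For $r \geq 1$, the function $f \mapsto f\mu_r$ is a bijection $M \lra \T(r)$.
\item The nerve of $M$ is weakly contractible, and any functor on $M$ that inverts $\lambda$ and $\rho$ inverts every element of $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) holds because the images of the components of $\mu_r$ are cylinders that partition $C$. For (ii), each $f \in M$ satisfies $(Lf)\rho = \rho f$ and $(Lf)\lambda = \lambda$. Hence $\rho$ is a natural transformation from the identity functor to $L$, and $\lambda$ is one from the constant functor to $L$, so that the nerve is contractible. A functor that inverts $\lambda$ inverts $Lf$ by the second equation. If it also inverts $\rho$, then it inverts $f$ by the first.
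\end{proof}

In particular, every homomorphism from $M$ to a group is trivial. So if $\lambda$ and $\rho$ act bijectively on the homs of a Thompson $\Set$-category, then $M$ acts trivially. By Lemma \ref{swindle}(i) any two operations of the same arity then agree, and the structure is an ordinary category.

\begin{definition} \label{defth}
We define recursively a category $\Th_n$ with finite products, a class of \emph{equivalences} in $\Th_n$ closed under finite products, and a functor $\pi \colon \Th_n \lra \Set$ that preserves finite products and sends equivalences to bijections.

Let $\Th_0 = \sSet$, with the weak homotopy equivalences and with $\pi = \pi_0$. Let $\Th_{n+1}$ be the full subcategory of $\T\text{-}\mathbf{Cat}(\Th_n)$ on those $X$ for which $\lambda$ and $\rho$ act by equivalences on every hom. For such an $X$, we have just seen that $hX = \pi_\ast X$ is an ordinary category, and we let $\pi X$ be its set of isomorphism classes. A morphism $X \lra X'$ is an equivalence if it is an equivalence on each hom and $hX \lra hX'$ is essentially surjective.

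The objects of $\Th_n$ are the \emph{Thompson $(\infty,n)$-categories}. Those whose $n$-fold iterated homs are discrete simplicial sets are the \emph{Thompson $n$-categories}. For $0 \leq j < n$, the operations \emph{of level $j$} are those with which the $j$-fold iterated homs are equipped as Thompson categories.
\end{definition}

For instance, a Thompson $1$-category is a category, and every strict $n$-category is a Thompson $n$-category on which $M$ acts trivially at each level.

Let $\Delta_\T$ be the following category. Its objects are the ordinals $[m]$ for $m \geq 0$. A morphism $(\varphi;p) \colon [l] \lra [m]$ consists of a morphism $\varphi$ of $\Delta$ and operations $p_i \in \T(\varphi(i) - \varphi(i-1))$ for $1 \leq i \leq l$. Its composite with $(\psi;p') \colon [m] \lra [m']$ is $(\psi\varphi;p'')$, where
\[
p''_i = p_i(p'_{\varphi(i-1)+1},\ldots,p'_{\varphi(i)}).
\]
Let $q \colon \Delta_\T \lra \Delta$ be the projection, and let $W$ be the class of morphisms lying over identities. Write $\Fam(\mathcal V)$ for the category of set-indexed families of objects of $\mathcal V$. Each Thompson $\mathcal V$-category $X$ determines a functor
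\begin{equation} \label{bullet}
X_\bullet \colon \Delta_\T^\op \lra \Fam(\mathcal V), \qquad X_m = \big(X(a_0,a_1) \times \cdots \times X(a_{m-1},a_m)\big)_{a_0,\ldots,a_m}.
\end{equation}

\begin{theorem} \label{loc}
The functor $q$ exhibits $\Delta$ as the $\infty$-categorical localisation of $\Delta_\T$ at $W$. That is, for every $\infty$-category $\mathcal E$, the functor $q^\ast \colon \mathrm{Fun}(\Delta^\op,\mathcal E) \lra \mathrm{Fun}(\Delta_\T^\op,\mathcal E)$ is fully faithful, and its essential image consists of the functors that invert $W$.
\end{theorem}
\begin{proof}
For a chain $\sigma = ([m_0] \to \cdots \to [m_k])$ in $\Delta$, let $E_\sigma$ be the fibre over $\sigma$ of the functor $\mathrm{Fun}([k],\Delta_\T) \lra \mathrm{Fun}([k],\Delta)$. Since $\Delta$ has no non-identity isomorphisms, Hinich's lemma \cite[\S1.3.6]{Hin} reduces the theorem to the assertion that every $E_\sigma$ is weakly contractible. An object of $E_\sigma$ is a chain $(u_1,\ldots,u_k)$ lying over $\sigma$. A morphism $u \lra u'$ is a sequence $(g_0,\ldots,g_k)$ in $W$ such that $g_ju_j = u'_jg_{j-1}$ for all $j$.

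We argue by induction on $k$. For $k = 0$, the category $E_\sigma$ is a finite power of $M^\op$, and Lemma \ref{swindle}(ii) applies. For $k \geq 1$, let $\tau$ be obtained from $\sigma$ by omitting $[m_0]$. The projection $E_\sigma \lra E_\tau$ is an opfibration: an opcartesian lift at $u$ of a morphism $(g_1,\ldots,g_k)$ with codomain $(u_2',\ldots,u_k')$ is
\[
(1,g_1,\ldots,g_k) \colon (u_1,u_2,\ldots,u_k) \lra (g_1u_1,u'_2,\ldots,u'_k).
\]
Each of its fibres is a product of $m_0$ categories of the following form: for some $r$, the objects are the elements of $\T(r)$, and a morphism $p \lra p'$ is an element $g \in M$ with $p = gp'$. If $r \geq 1$, this category has the terminal object $\mu_r$ by Lemma \ref{swindle}(i). If $r = 0$, it is $M^\op$. So the fibres are weakly contractible, and $E_\sigma \lra E_\tau$ is a weak homotopy equivalence by Quillen's Theorem A.
\end{proof}

We next recall what we need about complete $n$-fold Segal spaces; see \cite[\S1.2]{Lur} and \cite[\S7]{Hau2}. Let $\mathcal P_n$ be the $\infty$-category of $n$-fold simplicial spaces. The full subcategories $\Cat_n \subseteq \mathcal P_n$ are defined recursively, starting from $\Cat_0 = \mathcal P_0$. A \emph{Segal object} is a simplicial object $Y$ of $\Cat_n$ such that $Y_0$ is constant and the Segal maps $Y_m \lra Y_1 \times_{Y_0} \cdots \times_{Y_0} Y_1$ are equivalences. Its \emph{objects} are the points of $Y_0$, and its \emph{homs} $Y(a,b) \in \Cat_n$ are the fibres of $Y_1 \lra Y_0 \times Y_0$. Its homotopy category $hY$ is that of the Segal space $Y_{\bullet,0,\ldots,0}$. It belongs to $\Cat_{n+1}$ if this Segal space is complete. Each $\Cat_n$ is closed in $\mathcal P_n$ under limits and coproducts.

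The inclusion of $\Cat_{n+1}$ among Segal objects has a left adjoint, called \emph{completion}. It inverts precisely those morphisms that are fully faithful (that is, equivalences on homs) and essentially surjective on homotopy categories \cite[Theorem 1.2.13]{Lur}. Since such morphisms are closed under finite products, completion preserves finite products.

\begin{proposition} \label{nerve}
There are functors $N \colon \Th_n \lra \Cat_n$ that preserve finite products, the one for $n = 0$ being the usual localisation functor, such that:
\begin{enumerate}[font=\normalfont, label=(\roman*)]
\item $\pi X \cong \pi_0((NX)_{0,\ldots,0})$, naturally in $X$,
\item $(NX)(a,b) \simeq N(X(a,b))$ for all objects $a,b$ of $X$, if $n \geq 1$, and
\item a morphism of $\Th_n$ is an equivalence if and only if $N$ inverts it.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that $N$ has been constructed on $\Th_n$. Since $\Fam(\Th_n)$ is the free completion of $\Th_n$ under coproducts, $N$ extends to a functor $\Fam(\Th_n) \lra \Cat_n$ that preserves coproducts. Composing it with (\ref{bullet}) gives, functorially in $X \in \Th_{n+1}$, a functor
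\begin{equation} \label{prenerve}
\Delta_\T^\op \lra \Cat_n, \qquad [m] \longmapsto \coprod_{a_0,\ldots,a_m} N\big(X(a_0,a_1) \times \cdots \times X(a_{m-1},a_m)\big).
\end{equation}
By (iii) and Lemma \ref{swindle}(ii), every element of $M$ acts on $N(X(a,b))$ by an equivalence. Since $N$ preserves finite products, the functor (\ref{prenerve}) inverts $W$. By Theorem \ref{loc} it is of the form $q^\ast N^\circ X$ for a simplicial object $N^\circ X$ depending functorially on $X$.

The object $(N^\circ X)_0$ is the set of objects of $X$. The inclusions $[1] \lra [m]$ that define the Segal maps lift to $\Delta_\T$ with the identity operation as label, and so $N^\circ X$ is a Segal object with homs $N(X(a,b))$. The inner face $[1] \lra [2]$ lifts with label $\mu_2$, so $h(N^\circ X) \cong hX$ by (i). The functor $N^\circ$ preserves finite products, since these distribute over coproducts in $\mathcal P_n$.

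Define $NX$ to be the completion of $N^\circ X$. Then $N$ preserves finite products. Parts (i) and (ii) hold because $N^\circ X \lra NX$ is fully faithful and essentially surjective. Finally, by the inductive hypothesis, a morphism of $\Th_{n+1}$ is an equivalence if and only if its image under $N^\circ$ is fully faithful and essentially surjective. This gives (iii).
\end{proof}

\section{The strictification functor} \label{stsect}

We now construct the functor $\st$ of the main theorem. The essential step (Proposition \ref{onestep}) converts the outermost composition of a complete $(n+1)$-fold Segal space into a strict action of $\T$, by a functor that preserves finite products. The remaining compositions can then be treated by change of base.

Let $\mathbf P_n$ be the category of functors $(\Delta^\op)^n \lra \sSet$ with the injective model structure, whose cofibrations and weak equivalences are defined pointwise. The localisation functor $\gamma \colon \mathbf P_n \lra \mathcal P_n$ preserves finite products and all coproducts. Let $\mathbf C_n \subseteq \mathbf P_n$ be the full subcategory of objects that $\gamma$ sends into $\Cat_n$, and let $\CSS_n \subseteq \mathbf C_n$ consist of those that are also fibrant. The following lemma is standard.

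\begin{lemma} \label{fibrant}
There is a functor $\Phi \colon \mathbf C_n \lra \CSS_n$ that preserves finite products, together with a natural weak equivalence $Y \lra \Phi Y$.
\end{lemma}
\begin{proof}
Let $\mathbb A$ be the product of $n$ copies of $\Delta$. For $Y \in \mathbf P_n$, let $QY$ be the diagonal of the bar resolution
\[
[k] \longmapsto \coprod_{s_0 \to \cdots \to s_k} \mathbb A(-,s_0) \times Y(s_k).
\]
The functor $Q$ preserves colimits and sends monomorphisms to projective cofibrations, and the augmentation $QY \lra Y$ is a weak equivalence. So $Q$ is left Quillen from the injective to the projective model structure. Its right adjoint, given by $(Q^\ast Y)(s) = \mathrm{Map}(Q\mathbb A(-,s),Y)$, therefore sends each diagram $Y$ of Kan complexes to an injectively fibrant one. For such $Y$ the morphism $Y \lra Q^\ast Y$ is a weak equivalence, since $Q\mathbb A(-,s) \lra \mathbb A(-,s)$ is a weak equivalence between projectively cofibrant objects. Take $\Phi = Q^\ast\mathrm{Ex}^\infty$.
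\end{proof}

Fix $Y \in \CSS_{n+1}$ and regard it as a simplicial object of $\mathbf P_n$. By an \emph{object} of $Y$ we now mean a morphism $1 \lra Y_0$ in $\mathbf P_n$, which is the same as a vertex of $Y_{0,\ldots,0}$. For a simplicial set $K$, let $Y(K) = \lim_{\Delta^m \to K} Y_m$. Since $Y$ is fibrant, the functor $Y(-)$ sends monomorphisms to fibrations. By the Segal condition it sends each spine inclusion $I^m \subseteq \Delta^m$ to a trivial fibration. It follows that it sends every inner anodyne map to a trivial fibration \cite[Lemma 3.5]{JT}. Recall also that the pushout-product of an inner anodyne map with a monomorphism is inner anodyne \cite[Corollary 2.3.2.4]{HTT}.

Let $K$ be a simplicial set with marked vertices $v_0,\ldots,v_m$, not necessarily distinct, and let $a = (a_0,\ldots,a_m)$ be a list of objects of $Y$. Each $a_i$ gives a degenerate point of $Y_k$. Define $H(K;a)_k \in \mathbf P_n$ to be the fibre over these points of the restriction morphism
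\[
Y(K \times \Delta^k) \lra \prod_{i=0}^m Y(\{v_i\} \times \Delta^k) = Y_k^{m+1}.
\]
As $k$ varies this is a simplicial object of $\mathbf P_n$. We write $H(K;a) \in \mathbf P_n$ for its pointwise diagonal. It is contravariantly functorial in maps of $K$ that preserve the marked vertices. We always mark all the vertices of $\Delta^m$, and we write $Y_m(a)$ for $H(\Delta^m;a)_0$.

For a finite totally ordered set $S$, let $\Delta^S$ be the nerve of the ordered set of initial segments of $S$, and let $I^S \subseteq \Delta^S$ be its spine. Thus $I^S$ is a path with one edge for each element of $S$. An order-preserving injection $S \lra S'$ induces, by inverse image, maps $\Delta^{S'} \lra \Delta^S$ and $I^{S'} \lra I^S$ that preserve the endpoints. When $S$ is given as an ordinal sum $S_1 + \cdots + S_m$, we mark the vertices $v_i = S_1 + \cdots + S_i$ for $0 \leq i \leq m$. They define a map $v \colon \Delta^m \lra \Delta^S$. Since $I^S$ is obtained by joining the $I^{S_i}$ end to end, there is an isomorphism
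\begin{equation} \label{concat}
H(I^S;a) \cong \prod_{i=1}^m H(I^{S_i};a_{i-1},a_i).
\end{equation}

\begin{lemma} \label{hammock}
If $S = S_1 + \cdots + S_m$ with each $S_i$ nonempty, then the morphisms
\[
H(I^S;a) \lla H(\Delta^S;a) \xrightarrow{\ v^\ast\ } H(\Delta^m;a) \lla Y_m(a)
\]
are weak equivalences.
\end{lemma}
\begin{proof}
The inclusion $I^S \times \Delta^k \subseteq \Delta^S \times \Delta^k$ is inner anodyne. So the first morphism is the diagonal of a morphism that is a trivial fibration for each $k$, and is thus a weak equivalence.

The map $v$ is injective and preserves least elements. It has the retraction $r(t) = \max\{i : v_i \subseteq t\}$, and $vr \leq 1$. Hence there is a homotopy $\chi \colon \Delta^S \times \Delta^1 \lra \Delta^S$ from $vr$ to the identity that is constant on the marked vertices. For each $\theta \colon \Delta^k \lra \Delta^1$, consider the endomorphism $(s,t) \mapsto (\chi(s,\theta t),t)$ of $\Delta^S \times \Delta^k$. These endomorphisms induce a simplicial homotopy from $(vr)^\ast$ to the identity of $H(\Delta^S;a)_\bullet$. So the second morphism is a pointwise homotopy equivalence.

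For the third it suffices to show that each degeneracy $H(\Delta^m;a)_0 \lra H(\Delta^m;a)_k$ is a weak equivalence. By the first paragraph and (\ref{concat}), both of which hold for each $k$ separately, we may assume that $m = 1$. Write $G_k = H(\Delta^1;a_0,a_1)_k$. The inner anodyne map
\[
(\Delta^1 \times I^k) \cup (\partial\Delta^1 \times \Delta^k) \subseteq \Delta^1 \times \Delta^k
\]
gives a trivial fibration $G_k \lra G_1 \times_{G_0} \cdots \times_{G_0} G_1$. So it is enough to show that both faces $G_1 \lra G_0$ are trivial fibrations, for then $G_0 \lra G_k$ is a section of a trivial fibration.

Dividing the square into two triangles gives $G_1 \cong A \times_{G_0} B$. Here $A \subseteq Y_2(a_0,a_0,a_1)$ consists of the triangles whose first edge is degenerate, $B \subseteq Y_2(a_0,a_1,a_1)$ consists of those whose last edge is degenerate, and the pullback is taken over the faces $d_1$. The face $d_0 \colon A \lra G_0$ is a pullback of $Y(\Delta^2) \lra Y(\Lambda^2_1)$, and so is a trivial fibration. The face $d_1 \colon A \lra G_0$ is a pullback of $Y(\Delta^2) \lra Y(\Lambda^2_0)$, and so is a fibration. These two faces have the common section $s_0$, so $d_1$ is a trivial fibration too. Dually, $d_2,d_1 \colon B \lra G_0$ are trivial fibrations. The two faces of $G_1$ are the composites of the projections to $A$ and $B$ with $d_0$ and $d_2$ respectively, and are therefore trivial fibrations.
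\end{proof}

Let $Y^\circ$ be the simplicial object of $\mathbf P_n$ with $Y^\circ_m = \coprod_a Y_m(a)$. The fibres $Y_m(a)$ are homotopy fibres. So $\gamma Y^\circ$ is a Segal object, and $\gamma Y^\circ \lra \gamma Y$ is fully faithful and essentially surjective. Thus $\gamma Y$ is the completion of $\gamma Y^\circ$.

\begin{proposition} \label{onestep}
There is a functor $P \colon \CSS_{n+1} \lra \T\text{-}\mathbf{Cat}(\mathbf C_n)$ that preserves finite products, such that $M$ acts on the homs of $PY$ by weak equivalences. Moreover, the functors $\Delta_\T^\op \lra \mathbf P_n$ given by $\coprod (PY)_\bullet$ and $q^\ast Y^\circ$ are joined by a zigzag of weak equivalences, natural in $Y$.
\end{proposition}
\begin{proof}
Let $PY$ have the same objects as $Y$, and put
\[
PY(a,b) = \colim_{S \subset C} H(I^S;a,b),
\]
where the colimit is over the directed set of finite subsets of the Cantor set. Let $p = (f_1,\ldots,f_r) \in \T(r)$, and let $S_1,\ldots,S_r$ be finite subsets of $C$. Then
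\[
p(S_1,\ldots,S_r) = f_1(S_1) \cup \cdots \cup f_r(S_r)
\]
is uniquely isomorphic, as an ordered set, to $S_1 + \cdots + S_r$. Applying the inverse of (\ref{concat}) and forgetting the inner marked vertices, we obtain morphisms
\[
\prod_{i=1}^r H(I^{S_i};a_{i-1},a_i) \lra H(I^{p(S_1,\ldots,S_r)};a_0,a_r),
\]
natural with respect to inclusions of the $S_i$. Filtered colimits commute with finite products, so these induce an operation $p$ on $PY$. These operations respect the identity and substitution of $\T$, because the action of $\T$ on finite subsets does and the isomorphisms (\ref{concat}) are associative. The functor $P$ preserves finite products, since it is built from limits, diagonals, and filtered colimits.

To construct the zigzag, put
\[
U_m = \coprod_{a}\ \colim_{S_1,\ldots,S_m \subset C} H(\Delta^{S_1 + \cdots + S_m};a), \qquad V_m = \coprod_a H(\Delta^m;a).
\]
Then $V$ is a simplicial object, and $U$ is a functor on $\Delta_\T^\op$ as follows. Given $(\varphi;p) \colon [l] \lra [m]$ and $S_1,\ldots,S_m$, let $S'_i = p_i(S_{\varphi(i-1)+1},\ldots,S_{\varphi(i)})$. Then $S'_1 + \cdots + S'_l$ is isomorphic to the interval $S_{\varphi(0)+1} + \cdots + S_{\varphi(l)}$ of $S_1 + \cdots + S_m$. This gives an inclusion $\Delta^{S'_1 + \cdots + S'_l} \lra \Delta^{S_1 + \cdots + S_m}$ that preserves spines and sends the $i$th marked vertex to $v_{\varphi(i)}$. We let $(\varphi;p)$ act by restriction along it. The morphisms of Lemma \ref{hammock} now assemble into natural transformations
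\[
\coprod (PY)_\bullet \lla U \lra q^\ast V \lla q^\ast Y^\circ,
\]
which are also natural in $Y$. They are weak equivalences by that lemma, since the nonempty finite subsets of $C$ are cofinal, and weak equivalences are stable under filtered colimits and coproducts.

At $m = 1$ we obtain an $M$-equivariant zigzag of weak equivalences from $PY(a,b)$ to $Y_1(a,b)$, on which $M$ acts trivially. Hence $PY(a,b)$ belongs to $\mathbf C_n$, and $M$ acts on it by weak equivalences.
\end{proof}

\begin{theorem} \label{main}
For each $n \geq 0$ there is a functor $\st \colon \CSS_n \lra \Th_n$ that preserves finite products, together with an equivalence $N \circ \st \simeq \gamma$ of functors $\CSS_n \lra \Cat_n$.
\end{theorem}
\begin{proof}
For $n = 0$, take the inclusion of Kan complexes into simplicial sets. Suppose that the theorem holds for $n$. By Lemma \ref{fibrant}, the functor $G = \st \circ \Phi \colon \mathbf C_n \lra \Th_n$ preserves finite products and satisfies $NG \simeq \gamma$. By Proposition \ref{nerve}(iii), it sends weak equivalences to equivalences. For $Y \in \CSS_{n+1}$, define
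\[
\st\,Y = G_\ast(PY).
\]
By Proposition \ref{onestep}, this belongs to $\Th_{n+1}$ and $\st$ preserves finite products.

The equivalence $NG \simeq \gamma$ extends to the coproduct-preserving extensions of these functors to $\Fam(\mathbf C_n)$. By (\ref{prenerve}) and Proposition \ref{onestep}, we therefore have equivalences
\[
q^\ast N^\circ(\st\,Y) \simeq \gamma\coprod (PY)_\bullet \simeq q^\ast\gamma Y^\circ,
\]
natural in $Y$. Since $q^\ast$ is fully faithful by Theorem \ref{loc}, it follows that $N^\circ(\st\,Y) \simeq \gamma Y^\circ$ naturally in $Y$. Passing to completions gives $N(\st\,Y) \simeq \gamma Y$.
\end{proof}

\begin{corollary} \label{discrete}
Every weak $n$-category is equivalent to $NX$ for some Thompson $n$-category $X$.
\end{corollary}
\begin{proof}
By Theorem \ref{main}, it is equivalent to $NX$ for some $X \in \Th_n$. By Proposition \ref{nerve}(ii), the $n$-fold iterated homs of $X$ are homotopically discrete. Since $\pi_0$ preserves finite products, replacing these homs by their sets of components gives an iterated Thompson category $\overline X$ and a strict morphism $X \lra \overline X$. We claim that $\overline X \in \Th_n$ and that this morphism is an equivalence. This is clear for $n = 0$. For $n \geq 1$, the morphism is bijective on objects, and by induction it is an equivalence on homs. Equivalences have the two-out-of-three property by Proposition \ref{nerve}(iii), so $\lambda$ and $\rho$ act by equivalences on the homs of $\overline X$. This proves the claim, and so $NX \simeq N\overline X$.
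\end{proof}

\begin{remark} \label{retract}
Every diagram in $\Cat_n$ indexed by a small ordinary category lifts, up to equivalence, to $\CSS_n$ \cite[Proposition 4.2.4.4]{HTT}. So Theorem \ref{main} also replaces weak functors, and homotopy coherent diagrams of them, by strict ones. It exhibits $\Cat_n$ as a retract of the localisation of $\Th_n$ at its equivalences. We have not shown that this retraction is an equivalence, which would require a natural comparison of $X$ with $\st(NX)$ in that localisation.
\end{remark}

It remains to ask whether the structure can be made any stricter. At the outermost level it can.

\begin{corollary} \label{enriched}
Every $(\infty,n+1)$-category is equivalent to $NX$ for some category $X$ enriched, in the ordinary sense, over the cartesian monoidal category $\Th_n$.
\end{corollary}
\begin{proof}
Let $Y \in \CSS_{n+1}$. The Segal object $\gamma Y^\circ$ has a set of objects, and so is an $\infty$-category enriched over $\mathcal P_n$. By the rectification theorem of \cite{Hau1}, applied to the cartesian model category $\mathbf P_n$, it is equivalent to the nerve of a strict $\mathbf P_n$-category $\mathcal A$. The homs of $\mathcal A$ lie in $\mathbf C_n$. With $G$ as in the proof of Theorem \ref{main}, let $X = G_\ast\mathcal A$, regarded as a Thompson category on whose homs $M$ acts trivially. As in that proof, $N^\circ X \simeq \gamma Y^\circ$.
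\end{proof}

At two levels at once, however, no further equation is possible. Write $\eta$ for the Hopf map $S^3 \lra S^2$ and for its suspensions.

\begin{theorem} \label{optimal}
Let $X \in \Th_n$ be such that $NX$ is an $\infty$-groupoid, with underlying space $Z$. Let $0 \leq i < j < n$, and suppose that at each of the levels $i$ and $j$ there are two distinct operations of $\T$, of the same arity, that act equally in $X$. Then composition with $\eta$ is the zero map $\pi_{j+3}Z \lra \pi_{j+4}Z$, at every base point.
\end{theorem}
\begin{proof}
By Proposition \ref{nerve}(i), we may take as base point an object $a_0$ of $A_0 = X$. Define recursively $A_{k+1} = A_k(a_k,a_k)$ and $a_{k+1} = e$, and let $A = A_{j+1}$. By Proposition \ref{nerve}(ii), $NA$ is the $\infty$-groupoid $\Omega^{j+1}Z$.

The operations of level $j$ make $A$ a $\T$-algebra in $\Th_{n-j-1}$. Each operation $p$ of level $i$ is a strict morphism $A_{i+1}^r \lra A_{i+1}$ with $p(e,\ldots,e) = e$. It therefore induces a morphism $A^r \lra A$ that is a homomorphism for the operations of level $j$. So $A$ has two $\T$-algebra structures that satisfy the interchange law and have the same constant $e$. In both of them $M$ acts by equivalences.

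Consider either structure, and two distinct operations that act equally in it. Substituting $e$ for all but one of the variables, we find distinct $f,f' \in M$ that act equally. We may suppose that $f(w) < f'(w)$ for some $w \in C$. By continuity, $f(uC) < f'(uC)$ for some finite word $u$. Let $g$ be the embedding $w \mapsto uw$. Then $t = (fg,f'g)$ belongs to $\T(2)$, and on $A$ it satisfies
\[
t(x,e) = t(e,x) = s(x), \qquad \text{where } s = fg.
\]
Let $t,s$ and $t',s'$ be the operations obtained in this way from the two structures. By interchange,
\begin{align*}
t(s'x,s'y) &= t(t'(x,e),t'(e,y)) = t'(t(x,e),t(e,y)) \\
&= t'(t(e,x),t(y,e)) = t(t'(e,y),t'(x,e)) = t(s'y,s'x).
\end{align*}
Thus $m(x,y) = t(s'x,s'y)$ is a commutative operation on $A$ with $m(e,e) = e$, and $m(-,e) = ss'$ is an equivalence.

Since $N$ preserves finite products, $\Omega^{j+1}Z$ is a homotopy coherent model of the Lawvere theory of a commutative binary operation with an idempotent constant. By Badzioch's theorem \cite{Bad}, every homotopy coherent model of a Lawvere theory in spaces is weakly equivalent to a strict one. So there is a pointed space $(B,e) \simeq \Omega^{j+1}Z$ with a strictly commutative pointed multiplication $m$ such that $m(-,e)$ is a weak equivalence.

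Let $b \colon S^2 \lra B$ be a pointed map. The map $m \circ (b \times b)$ factors through the symmetric square $(S^2 \times S^2)/\Sigma_2 \cong \mathbb{CP}^2$. Its restriction to the line $\mathbb{CP}^1$ of pairs containing the base point is $m(-,e) \circ b$. As $\eta$ is null in $\mathbb{CP}^2$, the composite $m(-,e) \circ b \circ \eta$ is null, and hence so is $b \circ \eta$. The theorem follows by adjunction.
\end{proof}

\begin{corollary} \label{nomore}
Suppose that $X \in \Th_n$ satisfies, at levels $0$ and $1$, an operadic equation that does not follow from {\normalfont(E1)--(E7)}. If $n \geq 2$, then $NX$ is not equivalent to the $\infty$-groupoid $S^4$. If $n \geq 5$, then $NX$ is not equivalent to the fundamental $n$-groupoid of $S^4$.
\end{corollary}
\begin{proof}
By Theorem \ref{pres}, the two sides of the equation are distinct operations of $\T$. Apply Theorem \ref{optimal} with $j = 1$, and recall that $\eta$ is nonzero in $\pi_5S^4$.
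\end{proof}

\appendix

\section{The presentation of the Thompson operad} \label{appendix}

In this appendix we prove that the equations of \S\ref{intro} present the operad $\T$. The argument uses only the definitions at the start of \S\ref{operadsect} and Lemma \ref{swindle}(i). Let $\mathsf D$ be the operad generated by a constant $e$, a binary operation, invertible unary operations $\alpha,\beta$, and a unary operation $\kappa$, subject to (E1)--(E7).

Evaluation on cylinders shows that the embeddings (\ref{gens}) satisfy $\alpha^2 = \beta\alpha(L\alpha)$ and $R\rho = \alpha\rho$, and that for every $f \in M$,
\[
LLf = \alpha^{-1}(Lf)\alpha, \qquad RLf = \alpha(LRf)\alpha^{-1}, \qquad RRf = \alpha(Rf)\alpha^{-1}.
\]
It follows that the substitutions (\ref{table}) agree with the homomorphisms $L,R \colon M \lra M$. The elements $\alpha^{-1}$ and $\beta^{-1}$ are the standard generators of $F$, and (E5) is its standard presentation \cite[Theorem 3.4]{CFP}. The other equations hold in $\T$ by inspection. So there is a morphism of operads $\mathsf D \lra \T$. It maps the group generated by $\alpha$ and $\beta$ isomorphically onto $F$, and we identify the two groups.

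In $\mathsf D$, put $\lambda(x) = e \cdot x$ and $\rho(x) = x \cdot e$. Let $M' \subseteq \mathsf D(1)$ be the submonoid generated by $F$, $\lambda$, $\kappa$, and $\rho$. The equations (E3), (E4), and (E6) extend from the generators to all words $f$ in $\alpha^{\pm1},\beta^{\pm1},\kappa$. Substituting $e$ for variables in (E4), (E1), and (E2), we obtain the following relations in $M'$, for all such words $f$.
\begin{equation} \label{derived}
\begin{gathered}
\lambda f = (Rf)\lambda \qquad (Lf)\lambda = \lambda \qquad \rho f = (Lf)\rho \qquad (Rf)\rho = \rho \\
\lambda\lambda = \alpha\lambda \qquad \rho\rho = \alpha^{-1}\rho \qquad \lambda\rho = \alpha\rho\lambda \qquad \kappa\lambda = \lambda \qquad \kappa\rho = \rho\rho
\end{gathered}
\end{equation}
Most of the work lies in showing that $M' \lra M$ is bijective.

A \emph{cut} is a clopen initial segment of $C$. We identify it with its measure, a dyadic rational in $[0,1]$. Any two nonempty clopen intervals of $C$ can be divided into the same number of cylinders, and so are related by an order-preserving bijection that replaces prefixes. In particular, $F$ acts transitively on the increasing sequences of cuts in $(0,1)$ of any given finite length.

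For $f \in M$, write $f^\ast$ for the inverse image function on cuts, which is surjective. The \emph{hole} of $f$ at a cut $c$ is the set of points lying above $f(c)$ and below $f(C \setminus c)$. It is a clopen interval, and we call $c$ a \emph{gap} of $f$ if it is nonempty. Equivalently, $c$ is a gap if it is the image under $f^\ast$ of more than one cut. The complement of $f(C)$ is the disjoint union of the holes, so the set $\gap(f)$ of gaps is finite. We have the following facts.
\begin{enumerate}[label=(G\arabic*)]
\item $\gap(ff') = \gap(f') \cup f'^\ast\gap(f)$. This follows from the second description of gaps.
\item If $\gap(f) = \gap(f')$, then $f' = gf$ for some $g \in F$. Indeed, let $g$ be $f'f^{-1}$ on $f(C)$, and let it carry each hole of $f$ onto the corresponding hole of $f'$.
\item If $g \in F$ and $gf = f$, then $g$ is a product of elements of $F$ each supported in one hole of $f$. Indeed, $g$ fixes $f(C)$ pointwise, and so preserves each hole.
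\end{enumerate}

The gaps and holes of an element of $M'$ are, by definition, those of its image in $M$. The elements $\lambda,\kappa,\rho$ have one gap each, at $0,\frac12,1$, with holes $0C$, $01C$, $1C$ respectively. Call an element of $M'$ \emph{elementary} if it lies in $F\lambda F$, $F\kappa F$, or $F\rho F$. An elementary element $k$ has a single gap, which we also denote by $\gap(k)$, and every cut arises in this way.

\begin{lemma} \label{elem}
Let $k,k' \in M'$ be elementary.
\begin{enumerate}[font=\normalfont, label=(\roman*)]
\item If $\gap(k) = \gap(k')$, then $k' = gk$ for some $g \in F$.
\item If $g \in F$ is supported in the hole of $k$, then $gk = k$.
\item Let $c = k'^\ast\gap(k)$. If $c = \gap(k')$, then $kk'$ is elementary. Otherwise $kk' = ll'$ for some elementary $l,l'$ with $\gap(l') = c$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By (\ref{derived}) we have $F\lambda F = F\lambda$ and $F\rho F = F\rho$, which settles the gaps $0$ and $1$. Otherwise we may assume that $k = \kappa h$ and $k' = \kappa h'$ with $h,h' \in F$. Then $h'h^{-1}$ fixes the cut $\frac12$, so it equals $(Lf)(Rf')$ for some $f,f' \in F$. By (E6), $k' = (LLf)(Rf')k$.

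(ii) After conjugating $g$, we may assume that $k$ is $\lambda$, $\kappa$, or $\rho$. Then $g$ has the form $Lf$, $LRf$, or $Rf$ respectively, and the equation is one of (\ref{derived}) or (E6).

(iii) The statement is unaffected if we multiply $k$ on the left or $k'$ on the right by an element of $F$, or if we replace $(k,k')$ by $(kh^{-1},hk')$ with $h \in F$. So we may assume that $k'$ is $\lambda$, $\kappa$, or $\rho$, and by (i) the statement then depends on $k$ only through its gap. If $h \in F$ preserves the hole of $k'$, then $hk' \in k'F$ by (\ref{derived}) and (E6). So we may also move the gap of $k$ by any such $h$. Hence all that matters is the position of $\gap(k)$ relative to $0$, $1$, and the ends of the hole of $k'$. The following table treats one representative $k$ for each position. Its entries are the values of $kk'$ given by (\ref{derived}), (E6), and (E7).
\[
\renewcommand{\arraystretch}{1.25}
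\begin{array}{cc|ccc}
k & \gap(k) & k' = \lambda & k' = \kappa & k' = \rho \\ \hline
\lambda & 0 & \alpha\lambda & (R\kappa)\lambda & (\alpha\rho)\lambda \\
LL\kappa & 1/8 & & \kappa(L\kappa) & \\
L\kappa & 1/4 & \lambda & (L\alpha)^{-1}\kappa & \rho\kappa \\
LR\kappa & 3/8 & & \kappa & \\
\kappa & 1/2 & \lambda & (L\alpha)^{-1}\kappa & \alpha^{-1}\rho \\
R\kappa & 3/4 & \lambda\kappa & \kappa(R\kappa) & \rho \\
\rho & 1 & (\alpha^{-1}\lambda)\rho & (L\kappa)\rho & \alpha^{-1}\rho
\end{array}
\]
The words $L\kappa$, $R\kappa$, $LL\kappa$, and $LR\kappa$ contain $\kappa$ exactly once, and so are elementary. Each entry therefore has the required form.
\end{proof}

\begin{proposition} \label{monoid}
The homomorphism $M' \lra M$ is bijective.
\end{proposition}
\begin{proof}
By (G1), every finite set of cuts is the set of gaps of a product of elementary elements. So the homomorphism is surjective by (G2).

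For a word $k_1 \cdots k_m$ of elementary elements, put $c_i = (k_{i+1} \cdots k_m)^\ast\gap(k_i)$. By (G1), the $c_i$ are the gaps of the product. Call the word \emph{reduced} if they are distinct. In a reduced word, Lemma \ref{elem}(iii) allows us to rewrite $k_ik_{i+1}$ so as to interchange $c_i$ and $c_{i+1}$. Hence a reduced word can be rewritten in $M'$ as a reduced word of the same length in which $c_1$ is any prescribed gap.

Every element of $M' \setminus F$ is a product of elementary elements, and we claim that a shortest such word is reduced. If not, it has a final segment $kw$ with $w$ reduced and $c = w^\ast\gap(k)$ a gap of $w$. Rewrite $w$ as a reduced word $k'w'$ with $c_1 = c$. As $c$ is not a gap of $w'$, it is the image under $w'^\ast$ of only one cut. Hence $k'^\ast\gap(k) = \gap(k')$. By Lemma \ref{elem}(iii), $kk'$ is elementary, and the word can be shortened. This proves the claim.

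Next we show that if $u,u' \in M'$ have the same gaps, then $u' \in Fu$. We use induction on the number of gaps. If there are none, then $u,u' \in F$. Otherwise write $u = kw$ and $u' = k'w'$ as reduced words with the same $c_1$. By induction, $w' = gw$ for some $g \in F$. The elementary elements $k$ and $k'g$ have the same gap, namely the unique cut that $w^\ast$ sends to $c_1$. By Lemma \ref{elem}(i), $k'g \in Fk$, and so $u' \in Fu$.

It remains to show that if $g \in F$, and if $gu$ and $u$ have the same image in $M$, then $gu = u$. By (G3) we may assume that $g$ is supported in the hole of $u$ at a single gap $c$. Write $u = kw$ as a reduced word with $c_1 = c$. Since $w$ has no hole at $c$, the hole of $u$ at $c$ is the hole of $k$. So $gk = k$ by Lemma \ref{elem}(ii).
\end{proof}

\begin{theorem} \label{pres}
The morphism of operads $\mathsf D \lra \T$ is an isomorphism.
\end{theorem}
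\begin{proof}
By (E3), the only nullary operation of $\mathsf D$ is $e$. By (E1) and (E2), we have
\begin{align*}
\rho(x) \cdot y &= \kappa(x \cdot y), & \lambda(x) \cdot y &= \alpha^{-1}\lambda(x \cdot y), \\
x \cdot \rho(y) &= \alpha\rho(x \cdot y), & x \cdot \lambda(y) &= \alpha\kappa(x \cdot y).
\end{align*}
Together with (E4), this shows that for each $f \in M'$, both $f(x) \cdot y$ and $x \cdot f(y)$ are of the form $f'(x \cdot y)$ with $f' \in M'$. By (E1) and induction on $r$, it follows that $\mu_r \cdot \mu_s \in M'\mu_{r+s}$. An induction on terms now shows that every element of $\mathsf D(r)$, for $r \geq 1$, is of the form $f\mu_r$ with $f \in M'$. Thus the first of the functions
\[
M' \lra \mathsf D(r) \lra \T(r)
\]
is surjective. Their composite is bijective by Proposition \ref{monoid} and Lemma \ref{swindle}(i). Hence the second is bijective.
\end{proof}

\end{document}
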